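\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\sixj}{\begin{Bmatrix}a&b&e\\ d&c&f\end{Bmatrix}}
\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathsf E}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\begin{document}

\title{$6j$-symbols for symmetric representations of SO($n$) and
$U_q(\mathfrak{so}_n)$: a Regge symmetric double series, its positivity and minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $6j$-symbols of SO($n$) and of the quantum algebra $U_q(\mathfrak{so}_n)$ with six symmetric representations are expressed as a double series, each term of which has all 144 Regge symmetries. The series has $(N+1)(N+2)/2$ terms, where $N$ is the least entry of the Bargmann--Shelepin array. The quantization of Ali\v sauskas' formula conjectured by Wang, Yang, Zhang and Nawata is proved. For $q=1$ all admissible symbols are shown to be strictly positive when $n>4$, and this threshold is sharp. It is also shown that two summations are necessary: no single series of type ${}_{p+1}F_p$, with parameters linear in the labels and in $n$, represents these symbols.
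\end{abstract}

\section{Introduction}

A $6j$-symbol of SO($n$) with six symmetric (class-one) representations is, up to normalization, the integral of six Gegenbauer polynomials over four points of a sphere. Such integrals are weights in the expansions of O($n$) lattice models \cite{Ju,HJ} and values of simple spin networks \cite{FK}. Their $q$-analogues enter the coloured Kauffman polynomials \cite{WYZN}. The pattern for an explicit evaluation is Racah's formula for SU(2), a single sum with all 144 symmetries visible and with length bounded by each of the twelve triangle parameters. A formula of this kind also exists for the antisymmetric representations of SO($n$) \cite{CK}.

For symmetric representations, fourfold sums were found in \cite{Al87,HJ} and a triple sum in \cite{Al87}. The best expressions so far are those of Ali\v sauskas \cite{Al02}. He obtained three double sums and deduced the Regge symmetry from them. Each of these sums displays only four symmetries and needs two parameters to terminate. For termination by one parameter he gave a triple sum. In the noncompact case a fourfold Mellin--Barnes integral is known \cite{KL}. For $U_q(\mathfrak{so}_n)$, Wang, Yang, Zhang and Nawata \cite{WYZN} conjectured a $q$-analogue of the fourfold sum and tested it on small representations. Individual Racah matrices for $n=5$ are computed in \cite{Mo}. As for signs, the symbols of SO(4) are squares, a fact related to the positivity of Barrett--Crane amplitudes \cite{BC}. We know of no general result on signs for $n>4$.

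In this paper we give a double series with all symmetries visible, terminated by any one of the twelve parameters, for all $n\geq3$ and $q>0$ (Theorem~1). We prove the conjecture of \cite{WYZN} (Theorem~2). For $q=1$ we show that the symbols are strictly positive when $n>4$, so that they have no nontrivial zeros (Theorem~3). We also show that the reduction from four sums to three and then to two cannot be continued by a formula of the usual type valid for general $n$ (Theorem~4).

Section 2 fixes the notation. In section 3 a four-term recurrence is derived by skein theory, in the spirit of the calculation of Masbaum and Vogel \cite{MV} for SU(2). It is solved in section 4 with the multivariable Sears transformation of Baker and Forrester \cite{BF}. The form of the solution was suggested by the two-variable Jack polynomials in conformal blocks \cite{DO}, and series of this type belong to the theory of multivariable $q$-Racah polynomials \cite{vDS}. The conjecture is treated in section 5. Section 6 combines Kaneko's integral \cite{Ka} with a two-variable version of the classical multiplier argument for real zeros \cite{PS}. Section 7 refines creative telescoping \cite{WZ}, using a lemma on a sextic form which is proved in the appendix.

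\section{Preliminaries}

Let $n\geq3$, $q>0$, $\theta=n/2-2$ and $\tau=\theta+1$. We write
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \langle x\rangle=\frac{q^x+q^{-x}}2,\qquad
[x]_m=[x][x+1]\cdots[x+m-1],
\]
with $[x]=x$ for $q=1$ and $[m]!=[1]_m$. Further,
\begin{equation}
\phi(x)=[x][x+\theta],\qquad \Phi(m)=[m]!\,[\tau]_m,\qquad g(m)=[2\tau]_m[\tau+1]_m .
\end{equation}
Thus $\Phi(m)=\phi(m)\Phi(m-1)$ and $g(m)=\phi(m+\tau)g(m-1)$. For negative integers $m$ we set $1/[m]!=1/\Phi(m)=0$. We shall use $\phi(-x-\theta)=\phi(x)$, $\langle x\rangle[y]\pm\langle y\rangle[x]=[y\pm x]$ and
\begin{equation}\label{qid}
\phi(x)-\phi(y)=[x-y][x+y+\theta],\qquad [x][x+y+z]+[y][z]=[x+y][x+z].
\end{equation}

As in \cite{Al02}, the six labels are parametrized by
\begin{gather*}
\alpha_1=\tfrac12(c+d+e),\quad \alpha_2=\tfrac12(b+d+f),\quad
\alpha_3=\tfrac12(a+c+f),\quad \alpha_4=\tfrac12(a+b+e),\\
\beta_1=\tfrac12(a+b+c+d),\quad \beta_2=\tfrac12(a+d+e+f),\quad \beta_3=\tfrac12(b+c+e+f),
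\end{gather*}
and by the Bargmann--Shelepin array $r_{ik}=\beta_i-\alpha_k$:
\begin{equation}
(2r_{ik})=\begin{pmatrix}
a+b-e&a+c-f&b+d-f&c+d-e\\
a-c+f&a-b+e&d+e-c&d+f-b\\
b-d+f&c-d+e&b+e-a&c+f-a\end{pmatrix}.
\end{equation}
A triad is \emph{admissible} if it has even sum and satisfies the triangle inequalities. The six labels are admissible if all four triads are, that is, if all $r_{ik}$ are non-negative integers. The Regge group $S_4\times S_3$ permutes the $\alpha_k$ and the $\beta_i$.

We use the standard graphical calculus for the vector representation $V$ of $U_q(\mathfrak{so}_n)$ \cite{We,BB}. The crossing $\sigma$ and the cap--cup $U$ satisfy
\begin{equation}\label{skein}
\sigma-\sigma^{-1}=(q-q^{-1})(1-U),\qquad \sigma U=q^{1-n}U .
\end{equation}
The projector $P_l$ of $V^{\otimes l}$ onto the symmetric representation $V_l$ absorbs smaller projectors, absorbs $\sigma^{\pm1}$ with the factor $q^{\pm1}$, and is killed by caps and cups. Its trace is $d^{(n)}_l=g(l)/\Phi(l)$. On $V\otimes V_{m-1}$ the double braiding acts by $q^{2(m-1)}$ on $V_m$ and by $q^{-2}$ or $q^{-2(m+n-3)}$ on the other components.

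A triad $(l_1,l_2,l_3)$ with even sum $2J$ has one invariant if it is admissible, and none otherwise. This invariant is the \emph{vertex} in which the three projectors are joined without crossings by $J-l_1$, $J-l_2$ and $J-l_3$ strands. These are the \emph{corner numbers} of the vertex. Let $\Theta$ and $\Tet$ be the values of the planar theta and tetrahedral nets. The twelve corner numbers of $\Tet$ are the $r_{ik}$, and
\begin{equation}\label{def}
\sixj=\frac{\Tet}{\bigl(\Theta(a,b,e)\Theta(a,c,f)\Theta(b,d,f)\Theta(c,d,e)\bigr)^{1/2}} .
\end{equation}
For $q=1$ the integral of three spherical harmonics is a positive multiple of the contraction of the corresponding traceless tensors, by Wick's formula. Hence (\ref{def}) is the symbol of \cite{Al02}, with the phase $\psi_n=0$ used there.

\section{Four-term recurrence relation for the $6j$-symbols}

Let $m=i+j$. Consider the following maps, each preceded by $P_i\otimes P_j$ and followed by $1\otimes P_{m-1}$: the identity $A$; the map $B$ consisting of a cap on the strands $i,i+1$ and then a cup on the strands $1,2$; and the braids $C_\pm=\sigma_1^{\pm1}\cdots\sigma_i^{\pm1}$. We claim that, for either sign,
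\begin{equation}\label{clasp}
[m]P_m=q^{\mp j}[i]A+[j]C_\pm-q^{\mp(m+\theta)}\frac{[i][j]}{[m+\theta]}B .
\end{equation}

This is trivial if $ij=0$, and by continuity we may assume $q\neq1$. Switch the crossings of $C_+$ one at a time by (\ref{skein}). In the $k$th term the remaining crossings are absorbed with the factor $q^{2k-i-1}$ for one resolution and $q^{i+1-2k}$ for the other. This gives
\[
C_+-C_-=(q^i-q^{-i})(A-B),
\]
so the two right-hand sides of (\ref{clasp}) are the same map $X$.

Denote by primes the corresponding maps with the single strand on the right, so that $C'_\pm=\sigma_{m-1}^{\pm1}\cdots\sigma_i^{\pm1}$, and $i$ and $j$ change roles in $X'$. For $R_\pm=\sigma_{m-1}^{\pm1}\cdots\sigma_1^{\pm1}$, absorption of crossings gives
\[
R_\pm A=q^{\pm(i-1)}C'_\pm,\qquad R_\pm C_\mp=q^{\pm(j-1)}A',\qquad R_\pm B=q^{\mp(m+n-3)}B' .
\]
Therefore $R_\pm X=q^{\pm(m-1)}X'$, and the double braiding $R_-^{-1}R_+$ multiplies $X$ by $q^{2(m-1)}$. It follows that $X=P_mX=(q^{-j}[i]+q^i[j])P_m=[m]P_m$, as claimed.

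We use the mean of the two versions. With $C=\frac12(C_++C_-)$ it reads
\begin{equation}\label{mean}
[m]P_m=\langle j\rangle[i]A+[j]C-\langle m+\theta\rangle\frac{[i][j]}{[m+\theta]}B .
\end{equation}

Take a vertex $(m,l,l')$ with $m=i+j$, $l=i+k$ and $l'=j+k$. Beyond $P_m$, detach the strand nearest to the leg $l$ and pass it, together with that leg, through $P_{l+1}$. Then $A$, $B$ and $C$ give $0$, $1$ and $\langle i\rangle$ times the vertex $(m-1,l+1,l')$. By (\ref{mean}), this \emph{transfer of a strand} produces the new vertex with the factor
\begin{equation}\label{move}
\phi(j)/\phi(m).
\end{equation}
Closing the diagram with the vertex $(m-1,l+1,l')$ and applying (\ref{move}) at either vertex, we get
\[
\frac{\phi(j)}{\phi(m)}\Theta(m-1,l+1,l')=\frac{\phi(k+1)}{\phi(l+1)}\Theta(m,l,l').
\]
Since $\Theta=d^{(n)}_{i+k}$ when $j=0$, induction on $j$ gives
\begin{equation}\label{theta}
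\Theta(m,l,l')=g(i+j+k)\frac{\Phi(i)\Phi(j)\Phi(k)}{\Phi(m)\Phi(l)\Phi(l')}>0 .
\end{equation}

Now take admissible labels with $r_{11}\geq1$. Subscripts will indicate three changes of $(a,b,f)$, with $c,d,e$ fixed:
\[
*:\ (a,\,b-2,\,f),\qquad\qquad \pm:\ (a-1,\,b-1,\,f\pm1).
\]
Cut out of $\Tet$ a disc containing the vertex $(b,d,f)$ and the projector $P_b$. Split from the outgoing leg $b$ the strand which borders the face $(a,b,f)$. This strand runs on to $P_a$. The disc now has the four legs $1,b-1,d,f$.

Let $G_b$ be the content of the disc. Let $G_f$ be the analogous diagram in which the single strand passes with the leg $f$ through $P_{f+1}$. Let $X_b$, $X_f$, $X_d$ be the diagrams without an inner projector in which the single strand ends on the leg $b-1$, $f$ or $d$. In $X_d$ it crosses a bundle of strands, and we take the mean of passing over and under. With $i=r_{31}$, $j=r_{13}$ and $j'=r_{24}+1$, formula (\ref{mean}) and its reflection give
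\begin{align*}
[b]G_b&=\langle j\rangle[i]X_f+[j]X_d-\langle b+\theta\rangle\frac{[i][j]}{[b+\theta]}X_b,\\
[f+1]G_f&=\langle j'\rangle[i]X_b+[j']X_d-\langle f+\tau\rangle\frac{[i][j']}{[f+\tau]}X_f .
\end{align*}
Eliminating $X_d$, we obtain
\begin{equation}\label{local}
[j']\Bigl([b]G_b-\frac{[i][\alpha_2+\tau]}{[f+\tau]}X_f\Bigr)
=[j]\Bigl([f+1]G_f-\frac{[i][\alpha_2+\tau]}{[b+\theta]}X_b\Bigr).
\end{equation}
A diagram which does not exist because $i=0$ or $j=0$ has coefficient zero here. For $j=0$ the first of the two equations already gives (\ref{local}).

Put the four diagrams back into the net. Their values are
\begin{equation}\label{values}
\begin{gathered}
G_b\to\Tet,\qquad X_b\to\frac{\phi(r_{33})}{\phi(b-1)}\Tet_*,\qquad
G_f\to\frac{\phi(r_{12})}{\phi(a)}\Tet_+,\\
X_f\to\frac{\phi(\alpha_3+\tau)\phi(r_{21})}{\phi(a)\phi(f)}\Tet_- ,
\end{gathered}
\end{equation}
where inadmissible nets count as zero. The values of $X_b$ and $G_f$ come from (\ref{move}). In $X_f$ a strand of $a$ is contracted with a strand of $f$ outside the vertex $(a,c,f)$. This gives the vertex $(a-1,c,f-1)$ times $\Theta(a,c,f)/\Theta(a-1,c,f-1)$, or zero if $r_{21}=0$.

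The coefficient $[j'][b]$ of $\Tet$ is not zero, and the other three nets have a smaller sum of labels. A rotation of the tetrahedron brings any positive corner number to the position $r_{11}$. Hence (\ref{local}) and (\ref{values}), together with the tetrahedral symmetry, \emph{determine $\Tet$ from its value $1$ at zero labels}.

To simplify the relation, write
\begin{equation}\label{norm}
\Tet=K\,S,\qquad K=\frac{\prod_{i,k}\Phi(r_{ik})}{\Phi(a)\Phi(b)\Phi(c)\Phi(d)\Phi(e)\Phi(f)} .
\end{equation}
After division by $K\phi(b)/\phi(r_{11})$, the values of $X_b$, $G_f$ and $X_f$ become
\[
\frac{\phi(r_{22}+1)\phi(r_{24}+1)}{\phi(r_{13})\phi(r_{31})}S_*,\qquad
\frac{\phi(r_{34}+1)\phi(r_{24}+1)}{\phi(r_{13})\phi(f+1)}S_+,\qquad
\frac{\phi(\alpha_3+\tau)}{\phi(r_{31})}S_- .
\]
For $\theta\neq0$ the relation is therefore equivalent to
\begin{multline}\label{rec}
[f+\tau]\Bigl([r_{13}+\theta][r_{31}+\theta]\phi(r_{11})\,S+[\alpha_2+\tau][r_{24}+\tau]\phi(r_{22}+1)\,S_*\Bigr)\\
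=[b+\theta]\Bigl([r_{31}+\theta][r_{24}+\tau]\phi(r_{34}+1)\,S_++[r_{13}+\theta][\alpha_2+\tau]\phi(\alpha_3+\tau)\,S_-\Bigr).
\end{multline}

\section{Double sum expression with all Regge symmetries visible}

For real $\theta>-1$ put $w_0=1$ and $w_k=2\langle\theta\rangle[k+\theta][2\theta+1]_{k-1}/[k]!$ for $k\geq1$. From now on $S$ denotes the series
\begin{equation}\label{S}
S=\sum_{z_1,z_2}
\frac{(-1)^{z_1+z_2}\,w_{z_1-z_2}\,[2\tau]_{z_1}[\tau+1]_{z_2}}
{\prod_{k=1}^4[\tau]_{z_1-\alpha_k}[z_2-\alpha_k]!\ \prod_{i=1}^3[\beta_i-z_1]!\,[\tau]_{\beta_i-z_2}},
\end{equation}
taken over the integers with $\max\alpha_k\leq z_2\leq z_1\leq\min\beta_i$. The sum is empty if some $r_{ik}$ is negative. We show that it satisfies (\ref{rec}) for every integer array with $\alpha_1\geq0$.

For $N\geq\lambda_1\geq\lambda_2\geq0$ let $\bar\lambda=(N-\lambda_2,N-\lambda_1)$, $|\lambda|=\lambda_1+\lambda_2$ and $(x)_\lambda=[x+\theta]_{\lambda_1}[x]_{\lambda_2}$. Define
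\begin{equation}\label{W}
W_N(A_1,A_2,A_3\,|\,B_1,B_2,B_3)=\sum_\lambda\frac{w_{\lambda_1-\lambda_2}}{(1)_\lambda(1)_{\bar\lambda}}\prod_{j=1}^3(A_j)_\lambda(B_j)_{\bar\lambda},
\end{equation}
with $W_N=0$ for $N<0$. We have
\begin{equation}\label{flip}
(B)_{\bar\lambda}=(-1)^{|\lambda|}(B)_{(N,N)}/(1-N-\theta-B)_\lambda .
\end{equation}
Hence $W_N$, divided by its term $\lambda=0$, is the two-variable Kaneko--Macdonald series ${}_4\Phi_3$ with base $q^2$, $t=q^{2\theta}$ and argument $(q^2,q^2t)$. Its numerator parameters are $q^{-2N}$ and $q^{2(A_j+\theta)}$, and its denominator parameters are $q^{2(1-N-B_j)}$. It is balanced when $\sum_j(A_j+B_j)=2-2N-4\theta$. Under this condition the Sears transformation of \cite[section 5.1]{BF} states that
\begin{equation}\label{sears}
W_N(A\,|\,B)=W_N(A_1+\delta,A_2+\delta,A_3\,|\,B_1-\delta,B_2-\delta,B_3),
\end{equation}
where $\delta=1-N-2\theta-A_1-A_2-B_3$.

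Substituting $z_j=\alpha_1+\lambda_j$ in (\ref{S}) and using (\ref{flip}), we get the balanced series
\begin{equation}\label{SW}
\begin{gathered}
S=\kappa\,W_{r_{31}}(\alpha_1+\theta+2,\,-r_{11}-\theta,\,-r_{21}-\theta\,|\,-r_{32}-\theta,\,-r_{34}-\theta,\,-r_{33}-\theta),\\
\kappa=\frac{g(\alpha_1)}{\Phi(r_{11})\Phi(r_{21})\Phi(r_{32})\Phi(r_{33})\Phi(r_{34})}.
\end{gathered}
\end{equation}
The terms outside the range of (\ref{S}) vanish. Here $\delta=b-\beta_3-\tau$, and (\ref{sears}) gives
\begin{equation}\label{SW2}
S=\kappa\,W,\qquad
W=W_{r_{31}}(r_{13}+1,\,-\alpha_3-\tau-\theta,\,-r_{21}-\theta\,|\,r_{24}+1,\,r_{22}+1,\,-r_{33}-\theta).
\end{equation}

In this form (\ref{rec}) holds term by term. Let $Q(y)$ be the series $W$ with its first parameter lowered to $r_{13}$ and with the factor $[\lambda_1+\theta-y][\lambda_2-y]$ inserted. Directly from (\ref{W}),
\begin{align*}
Q(-r_{13})&=\phi(r_{13})\,W,\\
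Q(0)&=\phi(r_{13})\phi(\alpha_3+\tau)\phi(r_{21})\,W_-,\\
Q(r_{31}+\theta)&=\phi(r_{24}+1)\phi(r_{22}+1)\phi(r_{33})\,W_*,\\
Q(f+\tau)&=\phi(r_{24}+1)\,W_+ .
\end{align*}
Since $q^{2y}Q(y)$ is a quadratic polynomial in $q^{2y}$, the values at these four points $y_j$ satisfy
\[
\sum_j\frac{Q(y_j)}{\prod_{k\neq j}[y_j-y_k]}=0.
\]
The consecutive differences of the points are $r_{13}$, $r_{31}+\theta$ and $r_{24}+1$. The other differences are $b+\theta$, $f+\tau$ and $\alpha_2+\tau$. Cancel $[r_{13}]$ and $[r_{24}+1]$ and clear the remaining denominators. This can be done for generic values of the parameters of $W$, and the result extends by continuity. Finally multiply by $\kappa\phi(r_{11})$ and use
\[
\kappa_-=\kappa\phi(r_{11})\phi(r_{21}),\qquad \kappa_*=\kappa\phi(r_{11})\phi(r_{33}),\qquad \kappa_+\phi(r_{34}+1)=\kappa\phi(r_{11}).
\]
The outcome is (\ref{rec}).

Thus $KS$ satisfies (\ref{local}) and (\ref{values}), the case $\theta=0$ following by continuity. It has the tetrahedral symmetry and equals $1$ at zero labels, so it is $\Tet$. With (\ref{def}) and (\ref{theta}) we have proved the following.

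\begin{theorem}
For all $n\geq3$, all $q>0$ and all admissible labels,
\begin{equation}\label{main}
\sixj=\Biggl(\frac{\prod_{i=1}^3\prod_{k=1}^4\Phi(\beta_i-\alpha_k)}{\prod_{k=1}^4g(\alpha_k)}\Biggr)^{1/2}S,
\end{equation}
where $S$ is the double series \textup{(\ref{S})}.
\end{theorem}

The prefactor and every term of (\ref{S}) are invariant under all 144 permutations. With $N=\min r_{ik}$ there are $\frac12(N+1)(N+2)$ terms, however large the other parameters are. For comparison, the triple sum of \cite{Al02} has up to $\frac16(N+1)(N+2)(2N+3)$ terms, and the length of its double sums is not bounded in terms of $N$.

For $n=4$ we have $w_k=2$ for $k\geq1$, and $S$ is the square of Racah's sum. For $n=3$ we have $w_0=w_1=1$ and $w_k=0$ for $k\geq2$. Then $z=z_1+z_2$ is the only summation parameter, and (\ref{main}) is Racah's formula for the integer spins $a,\dots,f$, with base $q^{1/2}$. For $q=1$ the rational coefficients of \cite{HJ,Al02} are
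\begin{equation}\label{calpha}
c^{(\alpha,n)}_{a,b,e;d,c,f}=\prod_{l=a,b,c,d,e,f}\frac{l+\tau}{\tau}\cdot
\frac{\prod_{i,k}[\tau]_{r_{ik}}}{\prod_k[\tau+1]_{\alpha_k}}\;S .
\end{equation}

\section{Expansion in terms of $6j$ coefficients of $U_q(\mathfrak{sl}_2)$}

Let $n\geq4$. For a triad with corner numbers $i,j,k$ put
\[
\nabla=\Bigl(\frac{\Phi(i)\Phi(j)\Phi(k)}{g(i+j+k)}\Bigr)^{1/2},\qquad
\omega=\frac{[\tau+1]_{i+j+k}}{[\tau]_i[\tau]_j[\tau]_k},
\]
and let $\eta_l=[l+n-4]!/([l]!\,[n-3]!)$. When the special $3j$-symbol is written out, the conjectured formula (3.1) of \cite{WYZN} is
\begin{multline}\label{conj}
\sixj=[\tau]^{3/2}\,\nabla(c,d,e)\,\omega(c,d,e)\sum_{l=0}^{\min(a,b,f)}(-1)^{(c+d-e)/2+f+n+l}\\
\times[2l+n-3]\,\eta_l^{-1/2}R_l(b,f;d)R_l(a,f;c)R_l(a,b;e),
\end{multline}
where
\[
R_l(a,b;e)=\begin{Bmatrix}\frac12a&\frac12(b+\theta)&\frac12(e+\theta)\\[2pt]
\frac12(b+\theta)&\frac12a+\theta&l+\theta\end{Bmatrix}_{U_q(\mathfrak{sl}_2)}
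\]
is given by the $q$-Racah sum \cite{KR} over an integer $z$. For odd $n$ some factorials have half-integer arguments, and their normalization cancels.

Put $J=\frac12(a+b+e)$ and $z=J+n-4+s$. The sum becomes
\[
R_l(a,b;e)=(-1)^{n+J+l}\,\nabla(a,b,e)\,\Phi(l)\Bigl(\frac{\eta_l\chi_l(a)\chi_l(b)}{[\tau]}\Bigr)^{1/2}\rho_l(J-e;J-a,J-b),
\]
where $\chi_l(a)=[a-l]!/[2\tau]_{a+l}$ and
\[
\rho_l(i;j,k)=\sum_{s=0}^l\frac{(-1)^{l+s}[2\tau]_{i+j+k+s}}{\Phi(s)\Phi(l-s)[i-s]!\,[j-l+s]!\,[k-l+s]!}.
\]
The signs in (\ref{conj}) cancel, and $[2l+n-3]\eta_l=d^{(n)}_l-d^{(n)}_{l-1}$ with $d^{(n)}_{-1}=0$. Relabel the tetrahedron so that the distinguished triad is $(b,d,f)$. By (\ref{main}), the conjecture then says that $S=\omega(b,d,f)\,Z$, where
\begin{multline}\label{Z}
Z=\sum_{l=0}^{\min(a,c,e)}\bigl(d^{(n)}_l-d^{(n)}_{l-1}\bigr)\Phi(l)^3\chi_l(a)\chi_l(c)\chi_l(e)\\
\times\rho_l(r_{22};r_{33},r_{11})\,\rho_l(r_{12};r_{34},r_{21})\,\rho_l(r_{32};r_{23},r_{14}).
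\end{multline}

By continuity it suffices to prove this for irrational $\theta>0$. We do so whenever the three triads other than $(b,d,f)$ are admissible, extending $[x]_m$ to negative $m$ by $[x]_{m+1}=[x]_m[x+m]$. Both $S$ and $Z$ vanish if one of these three triads has a negative corner number. For $\omega Z$, relation (\ref{rec}) reads
\begin{equation}\label{recZ}
[f+\tau]\bigl(\phi(r_{11})Z+\phi(r_{22}+1)Z_*\bigr)=[b+\theta]\bigl(\phi(r_{34}+1)Z_++\phi(\alpha_3+\tau)Z_-\bigr).
\end{equation}

To verify it, let $u_s$ be the summand of $\rho_l(i;j,k)$ with $[2\tau]_{i+j+k+s}$ replaced by $[2\tau]_{i+j+k+s-2}$, and let
\[
X_s=[i+j+k+s+2\theta][i-s],\qquad Y_s=[j-l+s][k-l+s].
\]
Then $\sum u_sX_s=\rho_l(i-1;j,k)$ and $\sum u_sY_s=\rho_l(i;j-1,k-1)$. Moreover $\sum u_s\bigl(\phi(l-s)X_s+\phi(s)Y_s\bigr)=0$, because $u_{s+1}\phi(s+1)Y_{s+1}=-u_s\phi(l-s)X_s$. Subtracting this zero sum from the left-hand sides below and applying (\ref{qid}) to each term, we find
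\begin{align*}
&\phi(k)\rho_l(i-1;j,k)+\phi(i)\rho_l(i;j-1,k-1)\\
&\hspace{45mm}=[j+k+\theta][i+k+l+2\theta]\,\rho_l(i-1;j,k-1),\\
&\phi(j)\rho_l(i-1;j,k)+\phi(i+j+k+\theta)\rho_l(i;j-1,k-1)\\
&\hspace{45mm}=[j+k+\theta][i+k-l]\,\rho_l(i;j-1,k).
\end{align*}
Apply the first identity to the left side of (\ref{recZ}) with $(i,j,k)=(r_{22}+1,r_{33},r_{11})$, and the second to the right side with $(i,j,k)=(r_{12},r_{34}+1,r_{21})$. The terms with $l<a$ agree, since $[a+l+2\theta+1]\chi_l(a)=[a-l]\chi_l(a-1)$. A term with $l=a$ can occur only on the left, and it vanishes because $\rho_a(r_{22};r_{33},r_{11}-1)=0$. This proves (\ref{recZ}).

Both $S$ and $\omega Z$ are invariant under the six tetrahedral symmetries which fix the triad $(b,d,f)$. Unless $b=d=f=0$, one of these symmetries makes $r_{11}$ positive, and then (\ref{rec}) lowers the sum of the labels. If $b=d=f=0$, then $a=c=e$ and $\Phi(l)\chi_l(a)\rho_l(a;0,0)=1$, so that $\omega Z=d^{(n)}_a=S$. Induction gives the result.

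\begin{theorem}
Formula \textup{(\ref{conj})}, conjectured in \textup{\cite{WYZN}}, holds for all $n\geq4$, all $q>0$ and all admissible labels.
\end{theorem}

Apart from the common square roots, this is an identity of rational functions of $q^{1/2}$. It therefore holds for generic complex $q$ as well.

\section{Positivity of the $6j$-symbols of SO($n$)}

Let $q=1$ and $\theta>0$. By symmetry we may take $\alpha_1$ maximal and $\beta_1$ minimal. Put $N=r_{11}$, $A=\alpha_1+\theta+2$, $C_k=\alpha_1-\alpha_k+1\geq1$ and $C'_i=\beta_i-\beta_1+1\geq1$. The two-variable Jack polynomials with $J_\lambda(1,1)=1$ are
\[
J_\lambda(u,v)=(uv)^{\lambda_2}\frac{k!}{[2\theta]_k}\sum_{i+j=k}\frac{[\theta]_i[\theta]_j}{i!\,j!}u^iv^j,\qquad k=\lambda_1-\lambda_2 .
\]
The series $S$ is a positive multiple of $F(1,1)$, where
\begin{equation}\label{F}
F=\sum_\lambda\frac{(-1)^{|\lambda|}w_{\lambda_1-\lambda_2}\,(A)_\lambda}{(1)_\lambda(1)_{\bar\lambda}\,(C_2)_\lambda}\cdot
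\frac{J_\lambda(u,v)}{(C_3)_\lambda(C_4)_\lambda(C'_2)_{\bar\lambda}(C'_3)_{\bar\lambda}} .
\end{equation}

Let $\mathcal K$ be the cone of finite sums of kernels $p\otimes p=p(u)p(v)$, where $p$ is a real polynomial of degree at most $N$ with all its zeros in $[0,\infty)$. The kernels whose coefficient matrix has trace one form a compact set, so $\mathcal K$ is closed. We show that $F\in\mathcal K$.

Without the last four denominators, (\ref{F}) is a positive multiple of the series ${}_2F_1(-N,A+\theta;C_2+\theta;u,v)$ with Jack parameter $1/\theta$. By Kaneko's formula \cite{Ka}, this series is a positive multiple of
\[
\int_{[0,1]^N}\prod_{j=1}^N(t_j-u)(t_j-v)\,t_j^{C_2/\theta-1}(1-t_j)^{(A-C_2-N+1)/\theta-1}\prod_{j<k}|t_j-t_k|^{2/\theta}\,dt,
\]
provided that $C_2>0$ and $A-C_2-N+1>0$. The latter number is $\alpha_2+\theta+2-N$. It is positive because $\alpha_2=r_{13}+r_{24}+r_{31}\geq N$. So this kernel lies in $\mathcal K$.

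It remains to insert the four denominators. For $\gamma>0$ let
\[
D_\gamma=(u\partial_u+\gamma)(v\partial_v+\gamma)+\theta\gamma+\theta uv\,\frac{\partial_v-\partial_u}{u-v}.
\]
The operator $D_0$ annihilates the generating function $(1-tu)^{-\theta}(1-tv)^{-\theta}$, and $D_\gamma\circ uv=uv\circ D_{\gamma+1}$. Hence
\[
D_\gamma J_\lambda=(\lambda_1+\theta+\gamma)(\lambda_2+\gamma)J_\lambda.
\]
If $p$ has the zeros $t_j$, then
\begin{equation}\label{sos}
D_\gamma(p\otimes p)=(up'+\gamma p)\otimes(up'+\gamma p)+\theta\gamma\,p\otimes p+\theta\sum_jp_j\otimes p_j,
\qquad p_j=\frac{u\,p(u)}{u-t_j}.
\end{equation}
The zeros of $up'+\gamma p$ are non-negative by Rolle's theorem for $u^\gamma p$. The polynomial $p_j$ is $p$ with one zero moved to the origin. Thus $D_\gamma$ preserves $\mathcal K$.

A positive multiple of $D_\gamma D_{\gamma+1}\cdots D_{\gamma+M-1}$, followed by $(u,v)\to(u/M,v/M)$, multiplies $J_\lambda$ by $M^{-|\lambda|}(\gamma+M)_\lambda/(\gamma)_\lambda$. Letting $M\to\infty$, we see that the multiplier $1/(\gamma)_\lambda$ preserves $\mathcal K$. So does $1/(\gamma)_{\bar\lambda}$, because the reversal $G\mapsto(uv)^NG(1/u,1/v)$ preserves $\mathcal K$ and exchanges $J_\lambda$ with $J_{\bar\lambda}$. Hence $F\in\mathcal K$, and $F(1,1)$ is a sum of squares.

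To see that it is not zero, write $F=D_{C_3}\cdots D_{C_3+N-1}G$. Here $G$ is a positive multiple of (\ref{F}) with $C_3$ replaced by $C_3+N$, so $0\neq G\in\mathcal K$. Take one nonzero summand $p\otimes p$ of $G$. At each of the $N$ steps, keep from (\ref{sos}) a term which moves a positive zero to the origin, or the term $\theta\gamma\,p\otimes p$ if no positive zero is left. This shows that $F-\varepsilon(uv)^{\deg p}\in\mathcal K$ for some $\varepsilon>0$. Therefore $F(1,1)\geq\varepsilon$.

In the other direction, take $a=b=f=3$ and $c=d=e=4$. For every $\theta>-1$ the three terms of (\ref{S}) add up to a positive multiple of
\[
8(\theta+2)^3-16(2\theta+8)+(\theta+1)^2(2\theta+8)(\theta+8)=2\theta(\theta+3)^2(\theta+12),
\]
which has the sign of $n-4$. Since $S$ is a square for $n=4$, we obtain the following.

\begin{theorem}
Let $q=1$, and define the $6j$-symbols for real $n>2$ by \textup{(\ref{main})}. They are strictly positive for all admissible labels if and only if $n>4$. They are non-negative for all admissible labels if and only if $n\geq4$.
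\end{theorem}

In particular, for $n\geq5$ the weights (\ref{calpha}) of the tetrahedral graph are positive whenever the selection rules allow them to be nonzero.

\section{Non-existence of single sum expressions}

Let $q=1$ and $x=(a,b,c,d,e,f,n)$. By a \emph{single sum} we mean an expression
\begin{equation}\label{single}
H(x)\sum_{k=k_0(x)}^{k_1(x)}R(x,k)\,h(x,k),\qquad
h=\xi^k\prod_j\Gamma\bigl(m_jk+L_j(x)\bigr)^{\epsilon_j},\qquad \sum_j\epsilon_jm_j=0 .
\end{equation}
Here $\xi\neq0$, $\epsilon_j=\pm1$, the $m_j$ are nonzero integers and $R$ is a polynomial. The $L_j$ are affine functions with rational linear parts. The factor $H$ is an exponential in $x$ times a ratio of products of gamma functions of such affine functions. The limits are affine on finitely many polyhedral pieces, and the numerator gamma functions are finite in the range of summation.

The last condition in (\ref{single}) says that the series has type ${}_{p+1}F_p$. There is no restriction on $p$, on the argument or on the balance. We may assume that $h$ contains gamma factors, since a cancelling pair can be inserted.

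\begin{theorem}
No single sum \textup{(\ref{single})} equals $S$, or equivalently $c^{(\alpha,n)}_{a,b,e;d,c,f}$, for all admissible labels and all $n$ in an infinite arithmetic progression.
\end{theorem}

The proof compares two descriptions of the growth of $S$ under a shift of $x$. That growth involves a sextic form $\Xi$, which a single sum cannot produce.

\medskip\noindent\emph{Step 1: expansion near the stretched case.}
Use the coordinates $N=r_{11}$ and $x'=(r_{12},r_{13},r_{14},r_{21},r_{31},\theta)$. By (\ref{SW}) with the first and third rows exchanged,
\[
S=\frac{g(\alpha_1)\,U_N(x')}{\Phi(N)\Phi(r_{12})\Phi(r_{13})\Phi(r_{14})\Phi(r_{21})\Phi(r_{31})},
\]
where $U_N=\Phi(N)W_N$ is rational in $x'$ for each $N$. We have $U_0=1$, and $U_1$ is a polynomial with leading form
\begin{equation}\label{Xi}
\Xi=\prod_{j=1}^3p_j(p_j-\theta)+2\prod_{j=1}^3p_jp'_j+\prod_{j=1}^3p'_j(p'_j-\theta),\qquad 2\theta=\sum_{j=1}^3(p_j+p_j').
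\end{equation}
Here $p=(\alpha_1+2\theta,-r_{21},-r_{31})$ and $p'=(-r_{12},-r_{13},-r_{14})$ are coordinates on the hyperplane $N=0$. The following is proved in the appendix.

\begin{lemma}
The form $\Xi$ is irreducible. No non-constant product of integer powers of linear forms is constant on $\Xi=0$. No nonzero function $\sum_j\mu_j\ell_j^{-m}$, with linear forms $\ell_j$, constants $\mu_j$ and an integer $m\geq1$, vanishes identically on $\Xi=0$.
\end{lemma}

Relation (\ref{rec}) takes the form $U_N(x')=\sum_{j=1}^3\gamma_j\,U_{N-1}(x'+s_j)$ with constant vectors $s_j$. Each $\gamma_j$ is a ratio, of degree six, of products of affine functions of $(N,x')$, all of which involve $x'$. By the case $N=1$, the leading forms of the $\gamma_j$ in $x'$ add up to $\Xi$. Hence $U_N$ has the leading form $\Xi^N$.

Expand $\psi_N=\log(U_N/\Xi^N)$ in descending degrees in $x'$. If $\Delta_j$ is the difference with step $s_j$, then
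\[
\psi_N-\psi_{N-1}=\log\sum_j\frac{\gamma_j}{\Xi}\exp\Delta_j\bigl((N-1)\log\Xi+\psi_{N-1}\bigr).
\]
Since $\Delta_j$ lowers degrees, induction on $m$ shows that the part of $\psi_N$ of degree $-m$ is a polynomial in $N$ of degree at most $m+1$.

Let $\T$ be the shift of $(N,x')$ by an integer vector $v$ whose $N$-component is $\nu>0$. It follows that
\begin{equation}\label{ratio}
\T U/U=\Xi^\nu\Bigl(1+\sum_{m\geq1}f_m\Bigr),
\end{equation}
where $f_m$ is homogeneous of degree $-m$ in $x'$ and is a polynomial of degree at most $m$ in $N$. We regroup (\ref{ratio}) by total degree. Then $\T S/S$ lies in the field $\mathcal F$ of formal series in descending total degree whose homogeneous components are Laurent series in $N$ over $\mathbb C(x')$. The shift acts on $\mathcal F$ by Taylor's formula and does not change leading components.

Let $\Omega$ be the algebraically closed field of Puiseux series in $N$ over $\overline{\mathbb C(x')}$. Extend the order of vanishing along $\Xi=0$ to $\overline{\mathbb C(x')}$. For $0\neq y\in\Omega$ let
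\[
\mathrm{val}(y)=(\text{least exponent of }N,\ \text{order of its coefficient})\in\mathbb Q^2,
\]
with the lexicographic order. Call $y$ \emph{tame} if the second entry is zero. Nonzero linear forms are tame. By (\ref{ratio}), \emph{the leading component $y_S$ of $\T S/S$ is not tame}, since its second entry is $\nu$.

\medskip\noindent\emph{Step 2: a recurrence for the single sum.}
Suppose that $S$ equals (\ref{single}). Write the gamma arguments of $h$ as $m_j(k-u_i)+\mathrm{const}$, with distinct linear forms $u_i(x)$. Let $\mu_i$ be the sum of the $\epsilon_jm_j$ belonging to $u_i$, so that $\sum\mu_i=0$. By the symmetry of $S$ we may assume that $\sum\mu_iu_i$ is not a nonzero multiple of $N$. We can then choose $v$ so that the numbers $c_i=u_i(v)$ satisfy
\begin{equation}\label{dir}
\textstyle\sum_i\mu_ic_i=0 .
\end{equation}
We replace $v$ by a multiple which preserves the progression and on which all linear forms that occur take integer values.

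Let $\cO\subset\mathbb C(x)$ be the discrete valuation ring of functions of degree at most zero, and let $\mathfrak m$ be its maximal ideal. A bar denotes reduction modulo $\mathfrak m$, that is, passage to the component of degree zero. Put $t=k/N$. Let $\E$ be the shift $k\to k+1$, and let $\T_i=\T\E^{c_i}$, which fixes $k-u_i$. These shifts preserve $\cO[t]$ and are trivial modulo $\mathfrak m$. We have
\[
\E h/h=A/B,\qquad \T_ih/h=A_i/B_i,
\]
where the numerators and denominators are products of linear factors in $\cO[t]$ with constant leading coefficients. In each fraction the two degrees are equal, by (\ref{dir}) and $\sum\mu_i=0$. With nonzero constants $\xi',\xi''$,
\begin{equation}\label{symb}
\frac{\bar A}{\bar B}=\xi'\prod_j(k-u_j)^{\mu_j},\qquad
\frac{\bar A_i}{\bar B_i}=\xi''\Bigl(\frac{\bar A}{\bar B}\Bigr)^{c_i}\prod_j(k-u_j)^{-\mu_jc_j}.
\end{equation}
The polynomials $\bar A_i$ and $\bar B_i$ vanish only at points $k=u_j$ with $j\neq i$.

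Let $\mathcal A$ be the ring of rational functions of $k$ over $\mathbb C(x)$ whose finite poles lie at points $u_i+\mathrm{const}$. Fix a large $M$. Let $\Lambda$ be the image in $\mathcal Ah/(\E-1)\mathcal Ah$ of the products $Ph$ with $P\in\cO[t]$ and $\deg P\leq M$. It is a free $\cO$-module of finite rank.

Binary forms without a common zero generate all forms of degree at least twice the largest of their degrees. The $\bar B_i$ have no common zero on the projective line. By Nakayama's lemma, every such $P$ is therefore a sum $\sum P_i\,\T_i^{-1}(B_i)$ of terms of degree at most $M$. In the quotient $\T=\T_i$, so $\T(Ph)=\sum\T_i(P_i)A_ih$. Thus $\T\Lambda\subset\Lambda$, and $\T$ acts linearly on $\Lambda/\mathfrak m\Lambda$.

Let $y\in\Omega$ be an eigenvalue of this action. A left eigenvector is a nonzero functional on binary forms of degree $M$. It annihilates all multiples of each $\bar A_i-y\bar B_i$. It also annihilates all multiples of $\bar A-\bar B$, as one sees by reducing $(\E-1)\bigl(P\,\E^{-1}(B)\,h\bigr)$. Hence these forms have a common zero $k\in\Omega\cup\{\infty\}$. If $k=\infty$, then $y$ is a nonzero constant. If $k=u_i$, then $y=\bar A_i/\bar B_i$ is a product of powers of linear forms. In both cases $y$ is tame. In the remaining case, (\ref{symb}) gives
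\begin{equation}\label{saddle}
\xi'\prod_j(k-u_j)^{\mu_j}=1,\qquad y=\xi''\prod_j(k-u_j)^{-\mu_jc_j}.
\end{equation}

\medskip\noindent\emph{Step 3: the values \textup{(\ref{saddle})} are tame.}
Discard the indices with $\mu_j=0$. Write $u_j=u_j^0+c_jN/\nu$. The forms $u_j^0$ are invariant along $v$, and functions of them are determined by their restrictions to $N=0$. For $i\neq j$, $\mathrm{val}(u_i-u_j)$ is $(1,0)$ if $u_i^0=u_j^0$ and is zero otherwise.

If no $\mathrm{val}(k-u_j)$ is positive, they are all equal, and $y$ is tame by (\ref{dir}). Otherwise they are positive exactly on one class $I$ of indices with a common $u_j^0=u^0$, and they are zero outside $I$.

Suppose that one of them is at least $(1,0)$. Then all those in $I$, with at most one exception, equal $(1,0)$. The first equation of (\ref{saddle}) shows that the exceptional factor is tame too. Hence $y$ is tame.

It remains to treat the case in which they all equal $\mathrm{val}(z)$ on $I$, where $z=k-u^0$ and $0<\mathrm{val}(z)<(1,0)$. Then (\ref{saddle}) forces $\sum_I\mu_j=0$. Put $\mu=\sum_I\mu_jc_j$. If $\mu=0$, then $y$ is tame. If $\mu\neq0$, the equation becomes
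\[
s(z)\Bigl(1-\frac{\mu N}{\nu z}+\text{terms of higher valuation}\Bigr)=1,\qquad
s(z)=\xi'\prod_{j\notin I}(z+u^0-u_j^0)^{\mu_j}.
\]
So $\mathrm{val}(s(z)-1)=(1,0)-\mathrm{val}(z)>0$. Thus $s(0)=1$ on $\Xi=0$, and by the lemma $s(0)=1$ identically. The first nonzero Taylor coefficient of $s-1$, say that of $z^m$, is a constant multiple of $\sum_{j\notin I}\mu_j(u^0-u_j^0)^{-m}$. By the lemma it has valuation zero. Therefore $(m+1)\,\mathrm{val}(z)=(1,0)$, and both $z$ and $y$ are tame.

\medskip\noindent\emph{Step 4: the contradiction.}
After moving a power of $N$ into $H$, the class of $Rh$ lies in $\Lambda$. Let $\Lambda'$ be the $\cO$-span of its images under $1,\T,\T^2,\dots$. Let $G$ be a lift of the characteristic polynomial of $\T$ on $\Lambda/\mathfrak m\Lambda$. For large $j$,
\[
G(\T)^j\Lambda'\subset\mathfrak m^j\Lambda\cap\Lambda'\subset\mathfrak m\Lambda' .
\]
So all eigenvalues on the cyclic module $\Lambda'/\mathfrak m\Lambda'$ are tame. By Nakayama's lemma there is a monic polynomial $L$ over $\cO$, with all roots of $\bar L$ tame, such that
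\begin{equation}\label{tel}
L(\T)(Rh)\in(\E-1)\mathcal Ah .
\end{equation}

Restrict $x$ to a coset of a sublattice of finite index on which all fractional parts are constant. Take $N$ large, and $x'$ far out in a narrow cone around a generic positive ray. There the labels are admissible and the limits $k_0,k_1$ are affine. The functions $k_0,k_1,u_i$ are in a fixed order, and their distances are either constant or large. Sum (\ref{tel}) over $k$, leaving out bounded neighbourhoods of these points. The omitted terms and the boundary terms give
\[
L(\pi^{-1}\T)S=Z_1+\dots+Z_r,\qquad \pi=\T H/H,
\]
where each $Z_i$ is a rational function of $x$ times a factor of the same kind as $H$. Thus $\T Z_i=\pi_iZ_i$ with a rational function $\pi_i$ whose leading component is tame. The operator $\pi_1^{-1}\T-1$ removes $Z_1$ and multiplies the other $Z_i$ by rational functions.

Continuing in this way, we find that $S$ is annihilated by a product of operators $L(\pi^{-1}\T)$. In each of them $L$ is monic over $\cO$, and both the roots of $\bar L$ and the leading component of $\pi$ are tame. For infinitely many $N$ this relation holds on a Zariski dense set of $x'$. Since the $f_m$ in (\ref{ratio}) are polynomials in $N$, it also holds formally over $\mathcal F$.

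However, each such operator maps $\zeta S$, with $0\neq\zeta\in\mathcal F$, to $\zeta'S$ with $\zeta'\neq0$. Indeed, let $y$ be $y_S$ divided by the leading component of $\pi$. It is not tame. If $y$ has total degree zero, the leading component of $\zeta'/\zeta$ is $\bar L(y)\neq0$. If its degree is positive or negative, the highest or the lowest term of $L$ dominates. This contradiction proves Theorem~4.

\section{Concluding remarks}

The series (\ref{S}) has the two properties of Racah's formula which the double sums of \cite{Al02} lack, namely full visible symmetry and termination by a single parameter. It holds for the quantum algebra without change. By Theorem~4, the remaining property of Racah's formula, a single summation, is not available for general $n$ within the class (\ref{single}).

Two questions are left open. Theorem~4 concerns formulas in which $n$ is a parameter. It does not exclude a single sum for one particular $n\geq4$, such as exists for $n=3$. Also, Theorem~3 is proved only for $q=1$. For $q\neq1$ the analogue of the kernel (\ref{F}) has to be evaluated off the diagonal, at $(q^\theta,q^{-\theta})$, where the argument of section 6 gives no conclusion.

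\appendix
\section{Linear forms on the sextic $\Xi=0$}

We prove the lemma of section 7. Put
\[
p=(t_2+t_3,\,t_1+t_3,\,t_1+t_2),\qquad p'=(t_5+t_6,\,t_4+t_6,\,t_4+t_5),
\]
so that $\theta=\sum t_i$. The linear part of the transformation (\ref{sears}) is $t_3\leftrightarrow t_6$. Hence $\Xi$ is symmetric in $t_1,\dots,t_6$. On $\theta=0$ we have $\Xi=\Sigma^2$, where
\[
\Sigma=p_1p_2p_3+p'_1p'_2p'_3=-\tfrac13\textstyle\sum t_i^3
\]
is the Segre cubic. This cubic is irreducible and contains exactly fifteen planes, namely $t_1+t_4=t_2+t_3=t_5+t_6=0$ and its permutations \cite[section 9.4.4]{Do}.

If $\Xi$ had two factors, both would be multiples of $\Sigma$ on $\theta=0$, and $d\Xi$ would vanish on $\theta=\Sigma=0$. But $d\Xi=216\,d\theta$ at $p=(8,-1,-1)$, $p'=(-2,-2,-2)$. So $\Xi$ is irreducible.

Suppose that a relation of one of the two kinds holds. We may take its forms $\ell_j$ pairwise non-proportional, with nonzero exponents or coefficients. A zero or pole of one factor or term must be cancelled by another. So every point of $\Xi=\ell_j=0$ lies on a second hyperplane of the relation, and $\Xi$ splits into linear factors on $\ell_j=0$.

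We determine the forms $\ell$ with this splitting property. Such an $\ell$ is not a multiple of $\theta$, and $\Sigma$ splits on $\ell=\theta=0$. This section contains one of the fifteen planes, so by symmetry $\ell\equiv\lambda p_1+\mu p'_1$ modulo $\theta$. The residual quadric $\mu p_2p_3-\lambda p'_2p'_3$ is irreducible unless $\lambda\mu(\lambda-\mu)=0$. In each of these three cases $\ell$ is a multiple of some $t_i+t_j$ modulo $\theta$. By symmetry again we may take $\ell=p_1-\gamma\theta$.

On $\ell=\theta=0$ we have $\Xi=(p'_1p'_2p'_3)^2$. So two of the linear factors of $\Xi$ on $\ell=0$ have the form $p'_1-\gamma'\theta$. Substitute $p_1=\gamma\theta$ and $p'_1=\gamma'\theta$ in (\ref{Xi}), divide by $\theta^2$ and put $\theta=0$. This gives
\[
\gamma(\gamma-1)(p_2p_3)^2+2\gamma\gamma'p_2p_3p'_2p'_3+\gamma'(\gamma'-1)(p'_2p'_3)^2=0 .
\]
Hence either $\gamma=0$, or $\gamma=1$ and $\gamma'=0$. In the second case $(p'_1)^2$ would divide
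\[
\Xi|_{p_1=\theta}=p'_1p'_2p'_3\Bigl(2\theta p_2p_3+\prod_j(p'_j-\theta)\Bigr),
\]
which it does not. Thus all forms in the relation are among the fifteen $t_i+t_j$.

Exactly two of these forms, $p_1$ and $p'_1$, vanish on the subspace $p_1=p'_1=0$ of $\Xi=0$. When a generic point of this subspace is approached along $\Xi=0$, formula (\ref{Xi}) gives
\[
\frac{p_1}{p'_1}\longrightarrow-\prod_{j=2,3}\frac{p'_j(p'_j-\theta)}{p_j(p_j-\theta)},
\]
which is finite, nonzero and not constant on the subspace. So the poles of $p_1^{-m}$ and $(p'_1)^{-m}$ cannot cancel, and by symmetry all coefficients of an additive relation vanish.

In a multiplicative relation, the same limit shows that the exponents of $t_i+t_j$ and $t_k+t_l$ are opposite whenever the two pairs are disjoint. Taking three mutually disjoint pairs, we see that all exponents vanish. The lemma is proved.

\end{document}
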